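\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Rth}{\mathbf{R}^3}
\newcommand{\Hth}{\mathbf{H}^3}
\newcommand{\Sth}{\mathbf{S}^3}
\newcommand{\ip}[2]{\lang #1,#2\rang}
\newcommand{\lang}{\langle}
\newcommand{\rang}{\rangle}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Triple and Quadruple Bubbles in $\Hth$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Abstract}
We prove that standard triple and quadruple bubbles in hyperbolic three-space $\Hth$ minimize area in two settings:
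\begin{itemize}
\item among all competitors, when two of the volumes are arbitrary and the others are small enough, and in particular for all small volumes, whatever their ratios;
\item for arbitrary volumes, among competitors close to the standard bubble.
\end{itemize}
The standard bubble is the only minimizer in both cases. An exact formula splits the excess area of a cluster into an average of Euclidean excesses and an integral of a function of first moments. We prove that this function is nonnegative in the cases above.

\section{Introduction}

\subsection{The multi-bubble conjecture in $\Hth$}

Hutchings, Morgan, Ritor\'e, and Ros \cite{HMRR} settled the double bubble problem in $\Rth$. Cotton and Freeman \cite{CF} carried their argument to $\Hth$ for equal volumes. Corneli et al.\ \cite{C} reached all pairs of volumes in $\Hth$ with ratio at least $.85$, and all partitions of $\Sth$ into three regions each holding more than a tenth of the volume.

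Much more is now known. The multi-bubble conjecture \cite{SM,Mi} says that in dimension $n$ the standard $k$-bubble is the unique minimizer for $k\le n+1$. In $\R^n$ and $\mathbf S^n$ it was proved for $k\le\min\{4,n\}$ by Milman and Neeman \cite{MN}, and recently in full by Wang \cite{W1,W3} and by Lu, Wang, Xia, and Zhang \cite{LWXZ}; see also \cite{X}. In hyperbolic space Wang has treated all double bubbles in $\mathbf H^n$ \cite{W1} and all triple bubbles in $\mathbf H^2$ \cite{W2}. For three or more regions in $\Hth$, the one result we know of is the theorem of Milman and Xu \cite{MX} that standard bubbles have nonnegative second variation.

Our Main Theorem \ref{main} gives the first volumes for which standard triple and quadruple bubbles are known to minimize area in $\Hth$. For every $V$ there is an $\varepsilon>0$ such that the conjecture holds whenever all volumes are at most $V$ and all but two are at most $\varepsilon$. The ratios of the volumes are unrestricted, and the case $k=2$ is the full double bubble theorem in $\Hth$. Theorem \ref{local} shows that for \emph{all} volumes the standard bubble beats every nearby cluster, of any topological type. We do not prove the conjecture for all volumes, and our $\varepsilon$ is not explicit.

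\medskip
\paragraph{\bf The proof.}
Earlier proofs in $\Hth$ start from the rotational symmetry of a minimizing double bubble, which triple bubbles lack. We use no structure of minimizers beyond boundedness. Draw a cluster $\Omega$ in the upper half-space with the ideal point $\omega$ at infinity, and slide it up by a Euclidean distance $t$ to get $\Omega^{\omega,t}$. Proposition \ref{formula} shows that the excess of the area of $\Omega$ over the standard area equals
\[
\avg_\omega\,(\text{Euclidean excess of }\Omega^{\omega,0})+2\int_0^\infty t\,\avg_\omega S(\Omega^{\omega,t})\,dt .
\]
Here the \emph{moment function} $S$ depends only on the volumes and first moments of the regions. The formula is a nonlinear relative of Kirchhoff's solution of the wave equation, and it is special to dimension three. The first term is nonnegative by the Euclidean theorem, so the task is to show that $S\ge0$.

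The spherical analogue of $S\ge0$ is the moment inequality of \cite{W3,LWXZ}, which is proved there by showing that a transport functional is concave in a Gram matrix. In $\Hth$ the Gram matrices are Lorentzian. They do not form a convex set, and the functional is convex in $k$ directions. Section 3 recovers concavity by minimizing over those directions, and obtains $S\ge0$ for partitions whose moments are \emph{compatible} with the standard ones. Its second variation estimate adapts Wang's idea \cite{W3} of cancelling the flux through each face by a rotation and then arguing face by face. Section 4 proves $S\ge0$ for two regions. Section 5 shows, one scale at a time, that minimizers of $S$ are compatible when all but two volumes are small. Section 6 assembles the theorems.

\section{The moment function in $\Hth$}

Let $\R^{3,1}$ carry the form $\ip xy=-x_0y_0+x_1y_1+x_2y_2+x_3y_3$. Timelike, null, and causal vectors are always future-pointing, and $|\eta|=(-\ip\eta\eta)^{1/2}$ for causal $\eta$. Put
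\[
\varphi(x)=\tfrac12(-\ip xx-1),\qquad R=\{\varphi\ge0,\ x_0>0\},\qquad \Hth=\partial R .
\]
The set $R$ is convex, hyperbolic volume is $dp=\delta(\varphi)\,dx$, and $-\ip pq=\cosh d(p,q)$ on $\Hth$.

Throughout, $k\le4$. For $k$-tuples $c,c'$ of vectors, $s\in\R^k$, and a symmetric matrix $M$, we write
\[
c\cdot c'=\sum\ip{c_i}{c_i'},\qquad M(c,c')=\sum M_{ij}\ip{c_i}{c_j'},\qquad M[s]=s^TMs .
\]
For a vector $o$, we write $\ip co=(\ip{c_i}o)_i$ and $s\otimes o=(s_io)_i$. A tuple is timelike or causal if all its entries are.

A \emph{partition} $\chi$ consists of measurable functions $\chi_1,\dots,\chi_k\ge0$ on $\Hth$ with $\chi_0=1-\sum\chi_i\ge0$, whose volumes and moments
\[
v_i=\int\chi_i\,dp>0,\qquad m_i=\int\chi_i\,p\,dp\qquad(1\le i\le k)
\]
are finite. A \emph{cluster} consists of $k$ disjoint regions of finite perimeter and finite positive volume. Its area counts each interface once. A bounded cluster is a partition.

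\subsection{Standard bubbles}

Given a timelike tuple $c$ and $\lambda\in\R^k$, put $c_0=0$, $\lambda_0=0$, and
\[
f_i(x)=\lambda_i+\ip{c_i}x,\qquad K_i=\{x\in\R^{3,1}: f_i(x)\ge f_j(x)\text{ for }0\le j\le k\}.
\]
For $i\ge1$ the set $K_i\cap R$ is compact. Call $(c,\lambda)$ \emph{regular} if $c_1,\dots,c_k$ are linearly independent and every region $K_i\cap\Hth$ has positive volume. On the wall $\{f_i=f_j\}\cap\Hth$, the squared hyperbolic gradient of $f_i-f_j$ is the constant
\[
\sigma_{ij}^2=\ip{c_i-c_j}{c_i-c_j}+(\lambda_i-\lambda_j)^2 .
\]
It is positive in the regular case, because $f_i-f_j$ changes sign on $\Hth$.

For regular $(c,\lambda)$, let $d\mu_{ij}=\delta(f_i-f_j)\,dx$ on the face $K_i\cap K_j$, and let $w_{ij}=\mu_{ij}(R)$. Define the matrix $L$ by
\[
L[s]=\sum_{0\le i<j\le k}w_{ij}(s_i-s_j)^2,\qquad s_0=0 .
\]
The graph of positive weights is connected, so $L$ is positive definite. The divergence theorem on $K_i\cap R$, for constant fields and for the field $x$, gives the moments and volumes of the regions:
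\begin{equation}\label{div}
m=Lc,\qquad (L\lambda)_i=v_i+4\,\mathrm{vol}_4(K_i\cap R).
\end{equation}

The regions form a \emph{standard bubble} if all $\sigma_{ij}=1$, that is, if the points $(c_i,\lambda_i)$ form a regular unit simplex in $\R^{4,1}$. This is the usual definition by M\"obius images of the simplicial partition of $\Sth$ \cite{MN,MX}. In particular, a cluster compactly contained in the upper half-space is standard in $\Hth$ if and only if it is standard in $\Rth$. For a standard bubble we write $(c^*,\kappa)$ for $(c,\lambda)$, $F$ for $L$, and $G=F^{-1}$. The wall $ij$ has principal curvatures $\kappa_i-\kappa_j$.

\begin{lem}\label{standard}
For each $\kappa\in(1,\infty)^k$ there is a standard bubble with curvatures $\kappa$, unique up to isometry. It is regular, and $\ip{c^*}e=-\kappa$ for some $e$ in the interior of $R$. All its weights $w_{ij}$ and all entries of $G$ are positive.
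\end{lem}

\begin{proof}
The Gram matrix of $c^*$ must be $\Gamma^*=\Gamma_0-\kappa\kappa^T$, where $\Gamma_0$ has diagonal entries $1$ and other entries $\frac12$. This matrix has signature $(k-1,1)$ and negative entries, so it is realized by independent timelike vectors, uniquely up to isometry. Solve $\ip{c^*}e=-\kappa$ in their span. With $a=\Gamma_0^{-1}[\kappa]>1$ we get $\ip ee=-a/(a-1)<-1$. Thus the simplicial cones $K_i$ share the interior point $e$ of $R$, and all regions and faces are nontrivial. The inverse of a grounded graph Laplacian with positive weights has positive entries.
\end{proof}

\subsection{Area and volume formulas}

\begin{lem}\label{gauss}
Let $\xi$ be a centered Gaussian vector with covariance $\Gamma_0$. Put $z=\sqrt T\,\xi-T\kappa$ and $z_0=0$. For the standard bubble,
\begin{align*}
2v_i&=(2\pi)^{3/2}\int_0^\infty T^{1/2}e^{T/2}\,\mathbf P(z_i\ge z_l\ \forall l)\,dT,\\
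6w_{ij}&=(2\pi)^{3/2}\int_0^\infty T^{3/2}e^{T/2}\,\mathbf E\big[\delta(z_i-z_j)\mathbf 1\{z_i\ge z_l\ \forall l\}\big]\,dT .
\end{align*}
\end{lem}

\begin{proof}
Let $[\ ,\ ]$ be the Lorentz form on $\R^{3,1}\times\R$. Put $C_i=(c_i^*,\kappa_i)$ and $\psi(Z)=-\frac12[Z,Z]$. Integrating along the rays through the points $(x,1)$ shows that $2v_i$ and $6w_{ij}$ are the integrals of
\[
e^{-Z_4}\delta(\psi)\qquad\text{and}\qquad e^{-Z_4}\delta([C_i-C_j,Z])
\]
over the part of the future cone where $[C_i,Z]$ is the largest of the $[C_l,Z]$.

The vector $(e,1)$ is timelike and orthogonal to every $C_i$. Take it as the time axis of orthonormal coordinates $(t,y)$. Then $Z_4=at+n\cdot y$ with $a>0$, $|n|^2=1+a^2$, and $C_i\cdot n=\kappa_i$. Integration in $t$ produces the factors $e^{-a|y|}/|y|$ and $e^{-a|y|}/a$. These equal
\[
(2\pi)^{-1/2}\int_0^\infty T^{-\beta}e^{-|y|^2/2T-a^2T/2}\,dT
\]
for $\beta=\frac32$ and $\beta=\frac12$ respectively. Completing the square in $y\in\R^4$ finishes the proof.
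\end{proof}

\begin{prop}\label{profile}
The map $\kappa\mapsto v$ is a diffeomorphism of $(1,\infty)^k$ onto $(0,\infty)^k$, with $\partial v/\partial\kappa=-3F$. The area $A(v)$ of the standard bubble satisfies
\begin{gather*}
\nabla A=2\kappa,\qquad \nabla^2A=-\tfrac23G,\\
A=-3F(c^*,c^*)=3\sum_{i<j}w_{ij}\big((\kappa_i-\kappa_j)^2-1\big).
\end{gather*}
If all volumes are at most $V$, then, with constants depending only on $V$,
\begin{equation}\label{sizes}
v_i\asymp\kappa_i^{-3},\qquad w_{ij}\asymp\max\{\kappa_i,\kappa_j\}^{-4},\qquad (F\kappa-v)_i=O(\kappa_i^{-5}).
\end{equation}
\end{prop}

\begin{proof}
Differentiating Lemma \ref{gauss} gives $\partial v/\partial\kappa=-3F$. Since $F$ is positive definite and the domain is convex, the map is an injective local diffeomorphism.

Let $\kappa_i\ge\kappa_j$. The probability and the expectation in Lemma \ref{gauss} are at most $e^{-T\kappa_i^2/2}$ and $CT^{-1/2}e^{-T\kappa_i^2/2}$, because both require $z_i\ge0$. For $T\le\kappa_i^{-2}$ they are at least $1/C$ and $T^{-1/2}/C$. Hence
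\[
\kappa_i^{-3}/C\le v_i\le C(\kappa_i^2-1)^{-3/2},\qquad \kappa_i^{-4}/C\le w_{ij}\le C(\kappa_i^2-1)^{-2}.
\]
If $\kappa_i\le2$, then given $z_i\ge0$ every other $z_l$ has conditional mean at most $z_i$. So $\mathbf P(z_i\ge z_l\ \forall l)\ge \mathbf P(z_i\ge0)/C$, and $v_i\to\infty$ uniformly as $\kappa_i\to1$. Thus the map is proper, hence onto, and the first two estimates in \eqref{sizes} hold. The third follows from \eqref{div}, since $\{f_i\ge0\}\cap R$ is a cap of radius $O(\kappa_i^{-1})$ and height $O(\kappa_i^{-2})$.

The first variation formula gives $\nabla A=2\kappa$, because the walls have mean curvatures $2(\kappa_i-\kappa_j)$ and meet at $120^\circ$. Finally, $\Delta f_i=3\ip{c_i^*}p$ on $\Hth$. Integrating over the regions and summing gives $3c^*\cdot m=-A$, and $m=Fc^*$.
\end{proof}

\begin{defn}
The \emph{moment function} of a partition $\chi$ with volumes $v$ and moments $m$ is
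\[
S(\chi)=-3G(m,m)-A(v)=3\sum_{i,j}G_{ij}\iint\chi_i(p)\chi_j(q)\cosh d(p,q)\,dp\,dq-A(v),
\]
where $G$ belongs to the standard bubble of volumes $v$.
\end{defn}

The moment function is invariant under isometries, and it vanishes on standard bubbles.

\subsection{The area bound}

Write $p=(p_0,p')$. For $\omega\in\mathbf S^2$, let $p^\perp$ be the part of $p'$ orthogonal to $\omega$, and put
\[
a=p_0-p'\cdot\omega,\qquad \bar a=p_0+p'\cdot\omega,\qquad\text{so that}\qquad a\bar a=1+|p^\perp|^2 .
\]
Then $p\mapsto(p^\perp/a,\,1/a)$ is the upper half-space model with $\omega$ at infinity. Let $\Omega^\omega$ be a cluster $\Omega$ drawn in this model, with Euclidean volumes $v^\omega$. Let $\Omega^{\omega,t}$ be its upward translate by $t\ge0$, regarded again as a cluster in $\Hth$. Write $A_{\Rth}$ for the area of the Euclidean standard bubble, and $\avg$ for the mean over $\omega$.

\begin{prop}\label{formula}
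For every bounded cluster $\Omega$ in $\Hth$ with volumes $v$,
\[
\Area(\Omega)-A(v)=\avg\big(\Area_{\Rth}(\Omega^\omega)-A_{\Rth}(v^\omega)\big)+2\int_0^\infty t\,\avg S(\Omega^{\omega,t})\,dt ,
\]
where the integral is the limit of integrals over bounded intervals.
\end{prop}

\begin{proof}
The Euclidean area element is $a^{-2}$ times the hyperbolic one, and $\avg a^{-2}=1$. Hence $\Area(\Omega)=\avg\Area_{\Rth}(\Omega^\omega)$.

Put $\rho=(1+ta)^{-1}$. The translation has hyperbolic Jacobian $\rho^3$ and sends $(a,p^\perp,\bar a)$ to $\rho\,(a,\,p^\perp,\,\bar a+2t+t^2a)$. So the volumes of $\Omega^{\omega,t}$ and the components of its moments are
\begin{gather*}
V_i=\int_{\Omega_i}\rho^3,\qquad m_i^-=\int_{\Omega_i}a\rho^4,\qquad m_i^\perp=\int_{\Omega_i}p^\perp\rho^4,\\
m_i^+=\int_{\Omega_i}(\bar a+2t+t^2a)\rho^4 .
\end{gather*}
In these components, $-G(m,m)=m^+\cdot Gm^--G(m^\perp,m^\perp)$. On the sphere of directions, $\nabla_\omega a=-p^\perp$ and $\Delta_\omega a=\bar a-a$. Therefore
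\[
\Delta_\omega\rho^3=-3t(\bar a-a)\rho^4+12t^2(a\bar a-1)\rho^5
=-3t\,\partial_t\big[t(\bar a+2t+t^2a)\rho^4\big]+(t^3-t)\,\partial_t\rho^3,
\]
as one checks by expanding. Consequently
\[
\partial_tV=-3m^-,\qquad \nabla_\omega V=3t\,m^\perp,\qquad \Delta_\omega V=-3t\,\partial_t(tm^+)+(t^3-t)\,\partial_tV .
\]

Let $u=A(V)$ and $\kappa=\kappa(V)$. Proposition \ref{profile} gives $\partial_t\kappa=Gm^-$ and
\begin{align*}
\Delta_\omega u&=2\kappa\cdot\Delta_\omega V-6t^2G(m^\perp,m^\perp)\\
&=-6t\,\partial_t(t\kappa\cdot m^+)+(t^3-t)\,\partial_tu-6t^2G(m,m)\\
&=-t\,\partial_t\big[6t\kappa\cdot m^++(1-t^2)u\big]+2t^2S(\Omega^{\omega,t}).
\end{align*}
Since $\avg\Delta_\omega u=0$, the function $W(t)=\avg[6t\kappa\cdot m^++(1-t^2)u]$ satisfies $W'=2t\avg S$. Clearly $W(0)=A(v)$.

It remains to show that $W(t)\to\avg A_{\Rth}(v^\omega)$. The functions $A_t(w)=t^2A(w/t^3)$ are concave and increasing. Translating a Euclidean standard bubble of volumes $w$ upward gives $w_t\to w$ with $A_t(w_t)\to A_{\Rth}(w)$. Apply this to $(1\pm\epsilon)w$, and use monotonicity and the homogeneity of $A_{\Rth}$. It follows that $A_t\to A_{\Rth}$ pointwise, hence locally uniformly by concavity.

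Now $t^3V\to v^\omega$ and $t^2m^+\to v^\omega$, uniformly in $\omega$. So $t^2u\to A_{\Rth}(v^\omega)$. The vectors $2\kappa/t=\nabla A_t(t^3V)$ are bounded, and each of their limits is a supergradient of $A_{\Rth}$ at $v^\omega$. By homogeneity, such a supergradient has inner product $\frac23A_{\Rth}(v^\omega)$ with $v^\omega$. Thus $6t\kappa\cdot m^+\to2A_{\Rth}(v^\omega)$, and bounded convergence completes the proof.
\end{proof}

\section{Positivity of the moment function for compatible partitions}

In this section and the next, $v$ is fixed and all partitions have volumes $v$.

\subsection{The dual function}

For a causal tuple $c$, define
\[
\Psi(c)=\sup_\chi\,c\cdot m(\chi),\qquad \Lambda(c)=2\Psi(c)-F(c,c).
\]
Both functions are lower semicontinuous and invariant under isometries. For every $\chi$,
\begin{equation}\label{dual}
\Lambda(c)\ge2c\cdot m-F(c,c)=G(m,m)-F(c-Gm,\,c-Gm).
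\end{equation}

For timelike $c$, put $\Phi(c,\lambda)=\int_{\Hth}\max_{0\le i\le k}f_i\,dp$. Then $c\cdot m(\chi)\le\Phi(c,\lambda)-\lambda\cdot v$, with equality exactly when each $\chi_i$, $0\le i\le k$, vanishes off $K_i$. The right side is convex and coercive in $\lambda$. At a minimizing $\lambda$, its subdifferential contains $0$, which provides a partition with equality. Hence
\begin{equation}\label{multiplier}
\Psi(c)=\min_\lambda\big(\Phi(c,\lambda)-\lambda\cdot v\big).
\end{equation}
If the $c_i$ are independent, a minimizing $\lambda$ makes $(c,\lambda)$ regular with volumes $v$. In particular, $\Lambda(c^*)=-A(v)/3$.

\begin{lem}\label{boundary}
Let $c$ be causal with nonzero entries, at least one of them null. If $s\in(0,\infty)^k$ and $o$ is timelike, then $\Lambda(c+\epsilon s\otimes o)<\Lambda(c)$ for small $\epsilon>0$.
\end{lem}

\begin{proof}
Let $\Psi'$ be the supremum defining $\Psi(c)$ with the null labels omitted. It is attained by a bounded partition. Placing the other regions far out toward their null directions shows that $\Psi(c)=\Psi'$. On the other hand,
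\[
\Psi(c+\epsilon s\otimes o)\le\Psi'-\sum_{c_i\text{ null}}v_i\,|c_i+\epsilon s_io| .
\]
This gains a multiple of $\sqrt\epsilon$, while $F(c,c)$ changes by $O(\epsilon)$.
\end{proof}

\subsection{The second variation}

Let $(c,\lambda)$ be regular, and let $\dot c$ be a tuple of vectors in the span of $c$. Put $g_{ij}(x)=\ip{\dot c_i-\dot c_j}x$. The walls cross $\Hth$ transversally, and their pairwise intersections have zero area. The coarea formula therefore gives
\begin{equation}\label{taylor}
\Phi(c+\dot c,\lambda)=\Phi(c,\lambda)+L(c,\dot c)+\frac12\sum_{i<j}\int g_{ij}^2\,\delta(\varphi)\,d\mu_{ij}+o(\|\dot c\|^2).
\end{equation}
Define
\[
Q(\dot c)=\sum_{i<j}\int g_{ij}^2\,\delta(\varphi)\,d\mu_{ij}-L(\dot c,\dot c).
\]
Let $\Gamma$ be the Gram matrix of $c$, and $\dot\Gamma$ its derivative in the direction $\dot c$. The Gram map is a submersion at $c$, so there is a curve $c(\tau)$ with velocity $\dot c$ and Gram matrix exactly $\Gamma+\tau\dot\Gamma$. Along it $L(c,\ddot c)=-L(\dot c,\dot c)$ at $\tau=0$, so
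\begin{equation}\label{gramline}
\Phi(c(\tau),\lambda)=\Phi(c,\lambda)+\tfrac12\tau\tr(L\dot\Gamma)+\tfrac12\tau^2Q(\dot c)+o(\tau^2).
\end{equation}
The left side depends on $c(\tau)$ only through its Gram matrix. Hence $Q(\dot c)$ depends only on $\dot\Gamma$.

\begin{prop}\label{second}
Let $(c,\lambda)$ be regular, and let $o$ be a timelike vector in the span of $c$. After adding $y\otimes o$ to $\dot c$ for a suitable $y\in\R^k$, we have
\[
Q(\dot c)\le-\sum_{i<j}w_{ij}\,\sigma_{ij}^{-2}\ip{\dot c_i-\dot c_j}{c_i-c_j}^2 .
\]
\end{prop}

\begin{proof}
Define the fluxes $\phi_{ij}=\int_Rg_{ij}\,d\mu_{ij}=-\phi_{ji}$. Adding $y\otimes o$ changes the vector $(\sum_j\phi_{ij})_{i\ge1}$ by $-L'y$, where $L'$ is the Laplacian with weights $\int_R|\ip ox|\,d\mu_{ij}$. This matrix is invertible. So we may choose $y$ to make $\phi$ a circulation on the graph $\{w_{ij}>0\}$.

Next we remove this circulation without changing $\dot\Gamma$, following \cite{W3}. Let $\Xi$ be an antisymmetric matrix with indices $0,\dots,k$ and $\Xi_{0i}=0$. Define a variation $\hat c$ by $\ip{\hat c_i}{c_j}=\Xi_{ij}$. It does not change the Gram matrix to first order, and $Y=\hat c_i-\hat c_j$ is tangent to the face $ij$. Since $\ip Yx=-\partial_Y\varphi$, integration by parts on that face shows that the flux of $\hat c$ is
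\[
\sum_lt_{ijl}\,(\Xi_{ij}+\Xi_{jl}+\Xi_{li}),\qquad
t_{ijl}=\int_{K_i\cap K_j\cap K_l\cap R}\varphi\,\delta(f_i-f_j)\,\delta(f_i-f_l)\,dx .
\]
The numbers $t_{ijl}\ge0$ are symmetric in their indices. So the map from $\Xi$ to the flux has the form $\partial\,t\,\partial^*$, where $\partial$ is the simplicial boundary from triangles to edges. The normalization $\Xi_{0i}=0$ costs nothing, since $\partial^*$ kills gradients. The image is thus spanned by the boundaries of the triangles with $t_{ijl}>0$.

Because the $c_i$ are independent, the edges with $w_{ij}>0$ and the triangles with $t_{ijl}>0$ are exactly those of the nerve of the convex cover $\{K_i\}$ of the interior of $R$. This nerve is contractible \cite{B}, so every circulation lies in the image. Neither side of the desired inequality changes when we add $\hat c$. We may therefore assume that all $\phi_{ij}=0$.

Fix a face with $w_{ij}>0$, and write $c_{ij}=c_i-c_j$ and $\dot c_{ij}=\dot c_i-\dot c_j$. In $\R^{3,1}\times\R$, put
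\[
Y=(\dot c_{ij},0)-\sigma_{ij}^{-2}\ip{\dot c_{ij}}{c_{ij}}\,(c_{ij},\lambda_i-\lambda_j).
\]
Then $[Y,(x,1)]=g_{ij}(x)$ on the face, and $[Y,Y]=\ip{\dot c_{ij}}{\dot c_{ij}}-\sigma_{ij}^{-2}\ip{\dot c_{ij}}{c_{ij}}^2$. Let $\psi_+(Z)=-\frac12[Z,Z]$ on the future cone and $\psi_+=0$ elsewhere. This function is log-concave, since its square root is concave on the cone. Marginals of log-concave functions are log-concave \cite{P}, so
\[
h(\tau)=\int\psi_+\big((x,1)-\tau Y\big)\,d\mu_{ij}(x)
\]
is log-concave. For small $\tau$, the integrand is $(\varphi+\tau g_{ij}-\frac12\tau^2[Y,Y])_+$ near $R$ and is zero elsewhere on the face. Hence
\[
h(\tau)=h(0)+\tau\phi_{ij}+\tfrac12\tau^2\Big(\int g_{ij}^2\,\delta(\varphi)\,d\mu_{ij}-w_{ij}[Y,Y]\Big)+o(\tau^2).
\]
As $\phi_{ij}=0$, the last coefficient is nonpositive. Summing over the faces gives the result.
\end{proof}

\subsection{Compatible partitions}

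\begin{defn}
A partition with moments $m$ is \emph{compatible} if, for some timelike vector $o$, the vector $\kappa+\ip{Gm}o\in\R^k$ has Euclidean length less than $1/\sqrt2$.
\end{defn}

This is an open condition on $(v,m)$. The standard bubble satisfies it with $o=e$.

\begin{thm}\label{compatible}
If $\chi$ is compatible, then $S(\chi)\ge0$.
\end{thm}

\begin{proof}
For $k=1$, choose $q\in\Hth$ parallel to $m$. Then $|m|=\int\chi_1\cosh d(q,\cdot)$, which is least, for given volume, exactly when $\chi_1$ is the ball centered at $q$. So assume $k\ge2$.

Put $s=-\ip{Gm}o$. Both $Fs$ and $s$ have positive entries. For a causal tuple $c$, let $B(c)$ be the restriction of its Gram form to $s^\perp\subset\R^k$. If $0\ne y\perp s$, then
\[
\Gamma^*[y]\ge\tfrac12|y|^2-\big(y\cdot(\kappa-s)\big)^2>0 .
\]
So $B^*=B(c^*)$ is positive definite. For positive definite $B$, define
\[
u(B)=\inf\{\Lambda(c): c\text{ causal},\ B(c)=B\}.
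\]

Every causal tuple can be written uniquely as $c=b+s\otimes\eta$ with $\sum(Fs)_ib_i=0$, and then $F(c,c)=F(b,b)+F[s]\ip\eta\eta$. Suppose that $B(c)$ is positive definite. Then $b$ spans a spacelike $(k-1)$-plane and is determined by $B(c)$ up to isometry, $\eta$ is timelike, and the $c_i$ are independent. The solution $o_c$ of $\ip c{o_c}=-s$ in the span of $c$ is orthogonal to that plane, hence timelike. Position the standard bubble so that $o_{c^*}$ is parallel to $o$.

\emph{Step 1: a lower bound.} Let $\tilde\chi$ be any partition for which $\ip{G\tilde m}o$ is a multiple of $s$, such as $\chi$ or the standard bubble. Write $G\tilde m=\tilde b+s\otimes\tilde\eta$ as above. Then $\tilde b$ lies in $o^\perp$. Let $c=b+s\otimes\eta$, where $\eta$ is timelike, $b$ lies in $o^\perp$, and the tensor $\sum F_{ij}\,b_i\otimes\tilde b_j$ on $o^\perp$ is symmetric and positive semidefinite. We claim that
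\begin{equation}\label{link}
\Lambda(c)\ge2F(b,\tilde b)-F(b,b)+F[s]\big(|\eta|^2-2|\eta||\tilde\eta|\big).
\end{equation}

There is a translation $\gamma$ along a geodesic through $o/|o|$ that takes $\tilde\eta/|\tilde\eta|$ to $\eta/|\eta|$. Indeed, compose the point reflection at $o/|o|$ with the point reflection at a suitable midpoint. The compression of $\gamma$ to $o^\perp$ is symmetric and at least the identity, so $F(b,\gamma\tilde b)\ge F(b,\tilde b)$. Applying \eqref{dual} to the partition $\gamma\tilde\chi$ gives \eqref{link}.

Taking $b=\tilde b$ shows that
\begin{equation}\label{lower}
u\big(B(G\tilde m)\big)\ge G(\tilde m,\tilde m)\quad\text{whenever $B(G\tilde m)$ is positive definite.}
\end{equation}
In particular, $u(B^*)=\Lambda(c^*)=-A(v)/3$.

\emph{Step 2: the infimum is attained.} Let $B$ range over a compact set of positive definite forms, and let $\Lambda(c)$ be bounded above. By polar decomposition, we can move $b$ into the position required in \eqref{link}, with $\tilde\chi$ the standard bubble. This bounds $|\eta|$. After an isometry fixing $b$, the vector $\eta$ lies in the span of $b$ and $o$. The conditions $\ip{c_i}{c_i}\le0$ give $2\ip{b_i}\eta\le s_i|\eta|^2$. Since $\sum(Fs)_ib_i=0$ with positive coefficients, all $\ip{b_i}\eta$ are bounded. So $\eta$ is bounded. Hence the infimum is attained and $u$ is lower semicontinuous. By Lemma \ref{boundary}, minimizers are timelike.

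\emph{Step 3: $u$ is concave.} Let $c$ be a minimizer for $B$, with $\lambda$ as in \eqref{multiplier}. Given a direction $\dot B$, choose $\dot c$ inducing it. Adding $y\otimes o_c$ changes $\dot\Gamma$ by $-ys^T-sy^T$, and so leaves $\dot B$ unchanged. By Proposition \ref{second}, we may assume $Q(\dot c)\le0$. Then \eqref{multiplier} and \eqref{gramline} give
\[
u(B+\tau\dot B)\le u(B)+\tau\tr\big((L-F)\dot\Gamma\big)+o(\tau^2).
\]
A lower semicontinuous function with such an upper expansion at every point of a segment is concave on that segment. At $B^*$ we may take $c=c^*$, where $L=F$. So $u\le u(B^*)$ everywhere.

\emph{Step 4: conclusion.} Let $\tilde\chi$ be the convex combination of $\chi$ and the standard bubble with weights $1-\epsilon$ and $\epsilon$. The form $B(G\tilde m)$ is positive semidefinite. Its determinant is a polynomial in $\epsilon$ that is nonzero at $\epsilon=1$. So \eqref{lower} applies for all small $\epsilon>0$, and $G(\tilde m,\tilde m)\le-A(v)/3$. Let $\epsilon\to0$.
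\end{proof}

\section{Positivity of the moment function for two volumes}

\begin{thm}\label{two}
If $k\le2$, then $S(\chi)\ge0$ for every partition, with equality only for standard bubbles.
\end{thm}

\begin{proof}
The case $k=1$ was treated at the start of the last proof. Let $k=2$, and fix orthogonal unit vectors $o$ (timelike) and $n$ (spacelike). Every timelike pair is congruent to one of the form
\[
c_1=s_1o+\alpha n,\qquad c_2=s_2o-\alpha n,\qquad \alpha\ge0 .
\]
Let $u(\alpha)$ be the infimum of $\Lambda(c)$ over $s_1,s_2\ge\alpha$. By \eqref{dual}, $\Lambda$ grows quadratically in $s$. So the infimum is attained and $u$ is lower semicontinuous.

Position $\chi$ so that $Gm$ has this form. If $c$ has the same $\alpha$, then $c-Gm=y\otimes o$ for some $y$, and \eqref{dual} gives $\Lambda(c)\ge G(m,m)$. Thus $u(\alpha)\ge G(m,m)$. In particular, the standard bubble has a parameter $\alpha^*>0$ with $u(\alpha^*)=\Lambda(c^*)=-A(v)/3$.

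Suppose that $\alpha>0$ has a timelike minimizer $c$ with $L=F$. We claim that $\alpha$ is then a strict local maximum of $u$. Apply Proposition \ref{second} to $(n,-n)$, obtaining $\dot c=(n,-n)+y\otimes o$. Here $\dot\Gamma\ne0$, because the $n$-component of an infinitesimal boost of $c$ is a multiple of $s$, not $(1,-1)$. All three weights are positive, so $Q(\dot c)<0$. By \eqref{multiplier} and \eqref{taylor},
\[
u(\alpha+\tau)\le\Lambda(c+\tau\dot c)\le u(\alpha)+\tau^2Q(\dot c)+o(\tau^2),
\]
which proves the claim. It applies in particular to $\alpha^*$.

Now suppose that $u(\alpha_1)\ge u(\alpha^*)$ for some $\alpha_1\ne\alpha^*$. Then $u$ attains its minimum between $\alpha^*$ and $\alpha_1$ at an interior point $\alpha$. A minimizer $c$ for $\alpha$ is timelike by Lemma \ref{boundary}. With $\lambda$ as in \eqref{multiplier}, the function $2\Phi(\cdot,\lambda)-2\lambda\cdot v-F(\cdot,\cdot)$ touches $\Lambda$ from above at $c$. So it has a local minimum in $(s,\alpha)$ there. Its derivatives give $(L-F)s=0$ and $(L-F)[(1,-1)]=0$. Since $s$ and $(1,-1)$ form a basis, $L=F$, which contradicts the claim.

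Hence $u(\alpha)<u(\alpha^*)$ for $\alpha\ne\alpha^*$, and $S(\chi)\ge0$. If $S(\chi)=0$, then $\alpha=\alpha^*$ and equality holds in \eqref{dual} for $c=c^*$. So $\chi$ attains $\Psi(c^*)$ and is standard.
\end{proof}

\section{Positivity of the moment function for small volumes}

\subsection{Preliminary material: minimizers of $S$}

\begin{lem}\label{exist}
For any volumes $v$, some partition $\chi$ minimizes $S$. With $c=Gm$, there is a $\lambda$ such that each $\chi_i$, $0\le i\le k$, vanishes off $K_i$.
\end{lem}

\begin{proof}
Move each member of a minimizing sequence so that $m_1$ is parallel to a fixed point $q\in\Hth$. Since $|m_1|\ge v_1$ and $G_{1i}>0$, the integrals $\int\chi_i\cosh d(q,\cdot)$ are bounded. So a weak limit has volumes $v$. It is a minimizer because the kernel in $S$ is positive. By first variation it attains $\Psi(Gm)$, and \eqref{multiplier} applies.
\end{proof}

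Until the end of this section, consider a sequence of volume vectors with $k\ge3$, converging to a vector $v^\infty$ with at most two positive entries. For each, let $\chi$ be a minimizer of $S$, with $c$, $\lambda$, and $f_i$ as in Lemma \ref{exist}. We suppress the index of the sequence and pass to subsequences freely. Limits and the symbols $o$, $O$, $\asymp$, $\gg$ refer to this sequence.

Put $r_i=1/\kappa_i$, and order the labels so that $r_1\ge\dots\ge r_k$. We may assume that each ratio $r_{i+1}/r_i$ converges. Call $i$ \emph{large} if $v_i^\infty>0$ and \emph{small} otherwise. Let $I$ be the set of large labels. By \eqref{sizes}, $r_i\asymp1$ for large $i$ and $r_i\to0$ for small $i$.

For $1\le j\le k$, split the labels into $P=\{1,\dots,j-1\}$ and $J=\{j,\dots,k\}$. Put $H=F_{JJ}^{-1}$ and $\Theta=-HF_{JP}$. Block inversion gives
\begin{equation}\label{block}
\begin{gathered}
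G(m,m)=G_{PP}(\bar m,\bar m)+H(m_J,m_J),\\
c_P=G_{PP}\bar m,\qquad\text{where }\bar m=m_P+\Theta^Tm_J .
\end{gathered}
\end{equation}
Put $\Theta_{i0}=1-\sum_{l\in P}\Theta_{il}$. Then $\Theta_{il}$ is the probability that the random walk with conductances $w$, started at $i$, enters $P\cup\{0\}$ at $l$. By \eqref{sizes}, there is a constant $\theta>0$ with
\begin{equation}\label{green}
\Theta_{il}\ge w_{il}/F_{ii}\ge\theta,\qquad G_{ii'}\asymp r_i^{-4},\qquad H_{ii'}\asymp r_i^{-4}\qquad(i\le i').
\end{equation}
Indeed, the effective resistance $G_{ii}$ lies between $1/F_{ii}$ and $1/w_{i0}$. The $i$th column of $G$ is nonnegative and harmonic off $i$, so $(w_{ii'}/F_{i'i'})G_{ii}\le G_{ii'}\le G_{ii}$. The same argument applies to $H$.

\subsection{The large regions}

\begin{lem}\label{large}
Suppose $I\ne\emptyset$. After isometries, $(\chi_i)_{i\in I}$ converges weakly to a standard bubble $(c^\infty,\kappa^\infty)$. For large $i$ we have $c_i\to c_i^\infty$, $\lambda_i\to\kappa_i^\infty$, and $\kappa_i\to\kappa_i^\infty$. For small $i$ we have $m_i\to0$.
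\end{lem}

\begin{proof}
Apply dominated convergence in Lemma \ref{gauss}, together with Proposition \ref{profile}. The curvatures $\kappa_I$, the weights among $I\cup\{0\}$, and the area $A(v)$ converge to those of the standard bubble with volumes $v_I^\infty$. The other weights tend to $0$. So $G_{II}=(F_{II}+F_{IJ}\Theta)^{-1}$, where $J$ is the set of small labels, converges to the matrix $G^\infty$ of that bubble.

Center $m_1$ as in Lemma \ref{exist}. Since $S(\chi)\le0$ and $G_{1i}\asymp1$, all moments are bounded. So $\chi\to\chi^\infty$ weakly, with no loss of volume, and $m_i\to m_i(\chi^\infty)+n_i$, where each $n_i$ is causal or zero. Every term $-G_{ij}\ip{m_i}{m_j}$ is positive. In the limit, $S(\chi)\le0$ therefore gives $S(\chi^\infty)\le0$, with strict inequality unless all $n_i=0$. By Theorem \ref{two}, $\chi^\infty$ is standard and all $n_i=0$. Thus $c_i\to c_i^\infty$ for large $i$.

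For large $i$ the ball $\{f_i>0\}$ is nonempty and is covered by the regions, so $\lambda_i$ is bounded. Any limit of $f_i$ is nonnegative on the $i$th region of $\chi^\infty$ and nonpositive on its exterior. It therefore vanishes on their common wall, which forces $\lambda_i\to\kappa_i^\infty$.
\end{proof}

Let $\Sigma$ be the set where all regions of the limit bubble meet the exterior. It is the sphere or circle on which all $\kappa_i^\infty+\ip{c_i^\infty}{\cdot}$ vanish. If $I=\emptyset$, put $\Sigma=\Hth$.

\subsection{The small regions}

Put $D(x,y)=\cosh d(x,y)-1$ and
\[
U_l(y)=\sum_{i=1}^kG_{li}\int\chi_i\,D(y,\cdot).
\]
Then $f_l+U_l$ is constant on $\Hth$. Let $U_l'$ be the part of this sum over small $i$. By \eqref{green} and Lemma \ref{large}, $U_l-U_l'$ is uniformly bounded and uniformly Lipschitz within bounded distance of $\Sigma$.

\begin{lem}\label{small}
There are points $x\in\Hth$ with $\dist(x,\Sigma)\to0$ and $U_l'(x)\to0$ for every small $l$.
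\end{lem}

\begin{proof}
Call $j>|I|$ a \emph{break} if $j=|I|+1$, or $j=k+1$, or $r_j/r_{j-1}\to0$. We prove, by induction over the breaks $j$, the statement with $l$ restricted to $l<j$. For the first break, take $x\in\Sigma$.

Suppose that $x$ has been found for the break $j\le k$. Use the splitting $P,J$ above, and note that $r_j=o(r_l)$ for $l\in P$. Put
\[
\chi_J=\sum_{i\in J}\chi_i,\qquad \bar f=\max_{l\in P\cup\{0\}}f_l,\qquad \osc=\bar f-\min_{l\in P\cup\{0\}}f_l .
\]
If $P$ is empty, the terms below that involve $P$ are absent.

\emph{Step 1: the regions in $P$.} Let $\epsilon\to0$ sufficiently slowly. For $l\in P$, let $B_l$ be the ball of radius $\epsilon\sqrt{r_l}$ about $x$. These balls decrease with $l$. We claim that, for $l\in P$:
\begin{itemize}
\item[(a)] $\sup_{B_l}|f_l|\to0$;
\item[(b)] for some $l'$ with $0\le l'<l$, both $\chi_l$ and $\chi_{l'}$ have mass $\gg r_j^3$ in $B_l$;
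\item[(c)] $\osc(y)\ge D(x,y)/(Cr_l)-C$ for all $y$.
\end{itemize}

For large $l$, (a) and (b) follow from Lemma \ref{large}, with $l'=0$. Let $l$ be small. From $U_l'(x)\to0$ we get $\int\chi_lD(x,\cdot)=o(r_l^4)$, so $B_l$ contains most of the mass of $\chi_l$. The volume of $B_l$ is $\gg r_l^3$, and the labels $i\ge l$ have total mass $O(r_l^3)$. This gives (b).

For $d(x,y)\le1$ we have $D(y,p)\le C(D(x,y)+D(x,p))$. Also $\sum_iG_{li}v_i=O(1/r_l)$. Hence $U_l'\to0$ uniformly on $B_l$, and the oscillation of $f_l$ on $B_l$ tends to $0$. Now $f_l\ge0$ at the points of $B_l$ where $\chi_l>0$, while $f_l\le f_{l'}$ at those where $\chi_{l'}>0$. So (a) follows by induction on $l$.

For (c), note that $\osc(y)\ge-f_l(y)\ge U_l(y)-C$, and that $U_l(y)\ge G_{ll}\int\chi_lD(y,\cdot)$. Half of the mass of $\chi_l$ lies within distance $O(\sqrt{r_l})$ of $x$, and $G_{ll}v_l\asymp1/r_l$. This gives (c).

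\emph{Step 2: a competitor.} We build a partition $\chi'$ with volumes $v$ in three moves.
\begin{enumerate}
\item At each point, give the mass $\chi_J$ to a label in $P\cup\{0\}$ that attains $\bar f$.
\item Overwrite a ball about $x$ with concentric layers of the labels $k,k-1,\dots,j$, of the correct volumes. Layer $i$ lies within distance $O(r_i)$ of $x$, so the ball lies in every $B_l$.
\item For $l=j-1,\dots,1$ in turn, restore the volume of label $l$ by exchanging mass with the label $l'$ inside $B_l$.
\end{enumerate}
The volumes to be restored are $O(r_j^3)$, so the third move is possible by (b). The last two moves change each $\chi_l$, $l\in P$, only inside $B_l$, and by total mass $O(r_j^3)$.

\emph{Step 3: comparison.} Put
\[
E(\chi)=\sum_{i,i'\in J}H_{ii'}\iint\chi_i(p)\chi_{i'}(q)D(p,q)\,dp\,dq .
\]
By \eqref{green}, $E(\chi')=O(r_j^4)$. Let $\zeta=\bar m(\chi')-\bar m(\chi)$. Minimality of $\chi$ and \eqref{block} give
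\begin{equation}\label{compare}
E(\chi)+2c_P\cdot\zeta\le E(\chi')-G_{PP}(\zeta,\zeta).
\end{equation}
The vector $\zeta_l$ is the moment of the function $\chi'_l-\chi_l+\sum_{i\in J}\Theta_{il}(\chi_i'-\chi_i)$, which has integral zero. So we may compute $c_P\cdot\zeta$ by integrating against the $f_l$. By (a) and \eqref{green},
\[
c_P\cdot\zeta=\sum_{i\in J}\int\chi_i\Big(\bar f-\sum_{l\in P}\Theta_{il}f_l\Big)+o(r_j^3)\ge\theta\int\chi_J\osc+o(r_j^3).
\]

Put $N=\int\chi_JD(x,\cdot)$. We have $N=o(r_{j-1}^4)$, by the induction hypothesis if $j-1$ is small and by Lemma \ref{large} if it is large. Moreover $|\ip{\zeta_l}x|\le C(N+r_j^3r_l)$. Only the components of $\zeta$ along $x$ contribute positively to $-G_{PP}(\zeta,\zeta)$. Therefore
\[
-G_{PP}(\zeta,\zeta)\le C\sum_{l\in P}r_l^{-4}(N+r_j^3r_l)^2=o(N)+o(r_j^3).
\]
By (c), $N\le C\int\chi_J\osc+Cr_j^3$. So \eqref{compare} yields
\[
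E(\chi)+\int\chi_J\osc=o(r_j^3).
\]

\emph{Step 4: the next point.} Since $v_j\asymp r_j^3$ and $H_{ji}\asymp r_j^{-4}$ for $i\in J$, averaging over $\chi_j$ produces a point $x'$ with
\[
\osc(x')\to0,\qquad \int\chi_JD(x',\cdot)=o(r_j^4).
\]
By (c), $D(x,x')=O(r_l)$ for all $l\in P$. Since $f_l(x')\to0$ for large $l$, we get $\dist(x',\Sigma)\to0$.

Let $l\in P$ be small. Then $d(x,x')\to0$ and $f_l(x')-f_l(x)\to0$. Hence $U_l'(x')-U_l'(x)\to0$, and so $U_l'(x')\to0$.

Finally, let $l\ge j$ precede the next break, so that $r_l\asymp r_j$. In $U_l'(x')$, the term of a small $i\in P$ is $O(U_i'(x'))$. The terms with $i\in J$ total $O(r_j^{-4}\int\chi_JD(x',\cdot))$. So $U_l'(x')\to0$, and $x'$ serves for the next break.
\end{proof}

\subsection{Conclusion}

\begin{thm}\label{positive}
For every $V>0$ there is an $\varepsilon>0$ such that $S(\chi)\ge0$ for every partition whose volumes are all at most $V$ and, with at most two exceptions, at most $\varepsilon$.
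\end{thm}

\begin{proof}
By Theorem \ref{two} we may assume $k\ge3$. If no $\varepsilon$ works, there is a sequence as above whose minimizers all have $S(\chi)<0$. Take $x$ from Lemma \ref{small}, and put $z=\kappa+\ip{Gm}x$. Lemma \ref{large} gives $z_l\to0$ for large $l$. By \eqref{sizes},
\[
(Fz)_i=(F\kappa-v)_i-\int\chi_iD(x,\cdot)=O(r_i^5)-\int\chi_iD(x,\cdot).
\]
Take $P=I$, so that $z_J=\Theta z_I+H(Fz)_J$. By \eqref{green}, for small $l$,
\[
|z_l|\le\max_{i\in I}|z_i|+C\max_{i\in J}r_i+CU_l'(x)\to0 .
\]
So $\chi$ is eventually compatible, which contradicts Theorem \ref{compatible}.
\end{proof}

\section{Triple and quadruple bubbles in $\Hth$}

We combine Sections 2--5 with two results from the literature.

\begin{prop}\label{euclid}
For $k\le4$, every cluster in $\Rth$ with volumes $w$ has area at least $A_{\Rth}(w)$, with equality only for standard bubbles.
\end{prop}

\begin{proof}
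For $k\le3$, see \cite[Theorem 1.13]{MN}. For $k=4$, see the preprints \cite[Theorem 1.1]{W3} and \cite[Theorem 1.1]{LWXZ}.
\end{proof}

\begin{prop}\label{almgren}
For any positive volumes there is an area-minimizing cluster in $\Hth$, and every such cluster is bounded.
\end{prop}

\begin{proof}
This theorem of Almgren and Morgan is stated in \cite[Theorem 2.3]{MN}.
\end{proof}

\begin{cor}\label{criterion}
Let $\Omega$ be a bounded cluster in $\Hth$ with volumes $v$. If $S(\Omega^{\omega,t})\ge0$ for all $\omega$ and $t$, then $\Area(\Omega)\ge A(v)$, with equality only if $\Omega$ is standard.
\end{cor}

\begin{proof}
Both terms in Proposition \ref{formula} are nonnegative. If equality holds, some $\Omega^\omega$ is standard in $\Rth$ by Proposition \ref{euclid}. Then $\Omega$ is standard in $\Hth$.
\end{proof}

\begin{thm}[Area-minimizing bubbles in $\Hth$]\label{main}
For every $V>0$ there is an $\varepsilon>0$ with the following property. Let $k\le4$ and $V\ge v_1\ge\dots\ge v_k>0$. If $k\ge3$, assume that $v_3\le\varepsilon$. Then the standard $k$-bubble is the unique area-minimizing cluster in $\Hth$ with volumes $v$, up to isometries and null sets.
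\end{thm}

\begin{proof}
Take $\varepsilon$ from Theorem \ref{positive}. Let $\Omega$ be a minimizer, which exists and is bounded by Proposition \ref{almgren}. Upward translation has Jacobian $\rho^3\le1$, so it decreases every volume. Thus Theorem \ref{positive} applies to each $\Omega^{\omega,t}$. Since $\Area(\Omega)\le A(v)$, Corollary \ref{criterion} shows that $\Omega$ is standard.
\end{proof}

\begin{cor}
There is an $\varepsilon_0>0$ such that the triple and quadruple bubble conjectures hold in $\Hth$ whenever the total volume is at most $\varepsilon_0$.
\end{cor}

\begin{thm}[Local minimality for all volumes]\label{local}
Let $\Omega^*$ be any standard $k$-bubble in $\Hth$ with $k\le4$, and let $B$ be a ball containing it. There is an $\eta>0$ such that every cluster $\Omega$ in $B$ with the same volumes and with $\sum_i|\Omega_i\triangle\Omega_i^*|<\eta$ satisfies $\Area(\Omega)\ge\Area(\Omega^*)$. Equality holds only if $\Omega$ is congruent to $\Omega^*$.
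\end{thm}

\begin{proof}
There is a $t_0$, depending only on $B$, such that Theorem \ref{positive} applies to $\Omega^{\omega,t}$ for all $t\ge t_0$. For $t\le t_0$, the volumes and moments of $\Omega^{\omega,t}$ are within $O(\eta)$ of those of $(\Omega^*)^{\omega,t}$. The latter form a compact family of standard bubbles. So for small $\eta$ each $\Omega^{\omega,t}$ with $t\le t_0$ is compatible, and Theorem \ref{compatible} applies. Now use Corollary \ref{criterion}.
\end{proof}

\medskip
\paragraph{\bf Future work.}
By Corollary \ref{criterion}, the full conjecture in $\Hth$ would follow from $S\ge0$ for all volumes. By Lemma \ref{exist} and Theorem \ref{compatible}, it would suffice to show that minimizers of $S$ are always compatible. This is a finite-dimensional question about the tuples $c=Gm$, which we have answered only in the range of Theorem \ref{positive}. In $\mathbf H^n$ with $n\ge4$, area is still an average of Euclidean areas, but we know no analogue of the monotone quantity $W$.

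\begin{thebibliography}{HMRR}

\bibitem[B]{B} K. Borsuk, On the imbedding of systems of compacta in simplicial complexes, \emph{Fund. Math.} 35 (1948), 217--234.

\bibitem[C]{C} J. Corneli, N. Hoffman, P. Holt, G. Lee, N. Leger, S. Moseley, and E. Schoenfeld, Double bubbles in $\Sth$ and $\Hth$, \emph{J. Geom. Anal.} 17 (2007), 189--212; arXiv:0811.3413.

\bibitem[CF]{CF} A. Cotton and D. Freeman, The double bubble problem in spherical space and hyperbolic space, \emph{Int. J. Math. Math. Sci.} 32 (2002), 641--699.

\bibitem[HMRR]{HMRR} M. Hutchings, F. Morgan, M. Ritor\'e, and A. Ros, Proof of the double bubble conjecture, \emph{Ann. of Math.} 155 (2002), 459--489.

\bibitem[LWXZ]{LWXZ} C. Lu, G. Wang, C. Xia, and X. Zhang, Spherical and Euclidean multi-bubble problem: critical case, arXiv:2612.11573.

\bibitem[Mi]{Mi} E. Milman, Multi-bubble isoperimetric problems, arXiv:2510.07078.

\bibitem[MN]{MN} E. Milman and J. Neeman, The structure of isoperimetric bubbles on $\R^n$ and $\mathbf S^n$, \emph{Acta Math.} 234 (2025); arXiv:2205.09102.

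\bibitem[MX]{MX} E. Milman and B. Xu, Standard bubbles (and other M\"obius-flat partitions) on model spaces are stable, arXiv:2504.11185.

\bibitem[P]{P} A. Pr\'ekopa, On logarithmic concave measures and functions, \emph{Acta Sci. Math. (Szeged)} 34 (1973), 335--343.

\bibitem[SM]{SM} J. Sullivan and F. Morgan (eds.), Open problems in soap bubble geometry, \emph{Internat. J. Math.} 7 (1996), 833--842.

\bibitem[W1]{W1} Z. Wang, Noncritical multi-bubbles and hyperbolic double bubbles, arXiv:2611.00252.

\bibitem[W2]{W2} Z. Wang, Triple bubbles in the hyperbolic plane, arXiv:2611.01367.

\bibitem[W3]{W3} Z. Wang, Sullivan's multi-bubble isoperimetric conjecture and its spherical analogue, arXiv:2612.10723.

\bibitem[X]{X} The critical case of the spherical and Euclidean multi-bubble inequalities, preprint, arXiv:2612.13811.

\end{thebibliography}

\end{document}
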